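\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\wedge}

\begin{document}

\title[Many-server queues under general priority disciplines]{Large-time Limit of Many-Server Queues with Reneging under General Priority Disciplines, and Optimality of the Gittins Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{many-server queues, reneging, age-based scheduling, global attractor, interchange of limits, Gittins index, $c\mu/\theta$ rule}

\begin{abstract}
An $N$-server queue with Poisson arrivals, reneging, and general type-dependent service and patience distributions is studied under disciplines that rank jobs by a function of their type and attained service. The rank need not be monotone. Under a positivity condition on the service hazard rate, which is not needed for nondecreasing ranks, it is shown that the expected waiting accumulated up to time $T$ by the jobs above any subcritical priority level is $O(T+N)$, from any initial state of order $N$. It follows that these jobs have a steady-state queue of bounded mean, that every fluid limit converges to an explicit threshold state, and that the stationary distributions concentrate on this state. As an application, the Gittins index rule is shown to be asymptotically optimal among all preemptive policies. Its monotone version is within $O(\sqrt{N\log N})$ of the optimum for all service distributions with finite mean. The nonpreemptive $c\mu/\theta$ rule is shown to be asymptotically optimal among nonpreemptive policies for class-dependent service distributions with positive hazard rates. The proof compares the queue with an infinite-server system and uses a contraction over thin layers of priority levels.
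\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background, Motivation and Results}

In an overloaded many-server queue with impatient jobs, the scheduling discipline decides which jobs are served and which are lost. When service times are not exponential, steady-state performance is usually approximated by the invariant state of a fluid model \cite{Whitt,KR10,KR12}. Fluid limit theorems concern bounded time intervals and do not by themselves justify this. One must also rule out persistent oscillations.

Atar, Kang, Kaspi and Ramanan \cite{AKKR} pointed out that this step was missing from \cite{KR12} and \cite{AKS}. They supplied it for the single-class queue when the service hazard rate is decreasing or bounded away from zero and infinity (see also \cite{LZ}). They also treated nonpreemptive priority among classes that share one service distribution, and they posed the class-dependent case as an open problem. Fluid models for other nonpreemptive policies appear in \cite{LSZZ,PW}.

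Less is known when preemption is allowed. With general service times, the service that a job has already received is informative, and a good discipline should use it. The natural class consists of the age-based, or SOAP, disciplines of \cite{SHS}. Here a job has a \emph{rank}, which is a function of its type and its attained service, and the jobs of lowest rank are served. Examples are static priorities with or without preemption, least attained service, priorities based on size predictions, and the Gittins rule.

For queues with reneging, the closest result we know is due to Dong and Ibrahim \cite{DI21}. They showed that shortest-remaining-processing-time scheduling behaves in the overloaded limit like a threshold rule on job sizes. Their coupling is specific to that discipline and uses known sizes. They also studied nonpreemptive shortest-job-first with noisy size estimates \cite{DI24}. Convergence of a fluid model for preemptive last-come-first-served, with reneging during service, is proved in \cite{GPF}.

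This paper treats the age-based disciplines together. For a level $r$, let $\rho(r)$ be the load per server that results if each job is served until its rank first reaches $r$. Let $Q_r(t)$ be the number of waiting jobs of rank below $r$. Theorem \ref{th-main} states that if $\rho(r)<1$, then
\begin{equation}\label{intro}
\EE\int_0^TQ_r(t)\,dt\le K\,(T+N+\Lambda)\qquad\text{for all }N\text{ and }T,
\end{equation}
where $\Lambda$ measures the initial state. The constant does not depend on the rank function.

Letting $T\to\infty$ in \eqref{intro} bounds the steady-state mean of $Q_r$ uniformly in $N$. Letting $N\to\infty$ first shows that, on the fluid scale, $Q_r$ is integrable over the whole time axis. Both orders of limits therefore lead to the same state (Theorem \ref{th-conv}). In it, a job is served without delay until its rank first reaches a critical level, and is never served again. The hypotheses on the service times (Assumption \ref{ass-haz}) include both of those in \cite{AKKR}, allow any dependence on the type, and put no upper bound on the hazard rate.

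The difficulty is that a job of low priority can acquire high priority by being served. Such jobs take over the servers left free when high-priority jobs renege. They then block later high-priority jobs, which renege in turn. With deterministic service times, blocking of this kind need not die out on the fluid scale (Remark \ref{rem-det}). Our proof works directly with the $N$-server system and uses no fluid equations. It shows that the feedback is quadratic, and hence is a contraction on a sufficiently thin layer of priority levels. An induction over finitely many layers then gives \eqref{intro}.

The results have three restrictions. Arrivals are Poisson and the patience hazard rate is bounded. Ranks do not depend on the time spent waiting. Finally, service hazard rates that vanish at zero, such as the lognormal one, are covered for nonpreemptive disciplines and for monotone ranks, but not for all ranks. We do not know whether this last restriction is necessary.

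\subsection{Ramifications for optimal scheduling}

For exponential service times, the $c\mu/\theta$ rule asymptotically minimizes the long-run holding cost \cite{AGS10,AGS11}. Theorem \ref{th-opt} identifies its counterpart for general service times when preemption is allowed. This is the Gittins rule \cite{Git,AAR}, with reward $c/\theta$ for a completed job. The rule depends on neither the arrival rates nor the number of servers. Its monotone version was introduced by Scully, Grosof and Harchol-Balter \cite{SGH} for the $M/G/k$ queue without reneging, and for it we obtain an explicit optimality gap. For a related model with decreasing service hazard rates, Aalto \cite{Aal} derived a Whittle index and evaluated it by simulation.

Theorem \ref{th-opt} also shows that the nonpreemptive $c\mu/\theta$ rule is asymptotically optimal in its class when service distributions are class-dependent. For Poisson arrivals and positive hazard rates, this answers the question in \cite{AKKR}.

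The upper bound on the reward in that theorem is the Lagrangian relaxation of Whittle \cite{Whittle}. The classical proofs that an index policy attains such a bound assume that the fluid dynamics have a global attractor \cite{WW,Ver}, a property that is often checked only numerically. Theorem \ref{th-conv} proves it for the present model under every priority order.

\subsection{Organization of the Paper}

Section \ref{sec-model} describes the model and Section \ref{sec-main} states the convergence results, which are proved in Section \ref{sec-proofs}. Section \ref{sec-opt} is about optimal scheduling. Two elementary lemmas are in the appendices.

\subsection{Common Notation and Terminology}

We write $a\w b=\min(a,b)$ and $a^+=\max(a,0)$, and $|A|$ is the Lebesgue measure of $A$. All given functions are jointly measurable, and probability spaces are complete. Upper semicontinuous is abbreviated to usc. A function on $[0,\infty)$ is \emph{piecewise monotone} if each bounded interval can be split into finitely many intervals, possibly single points, on which it is monotone. The letter $K$ denotes a finite constant that does not depend on $N$ or $T$ and may change from line to line.

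\section{Priority Policies and Their Invariant States}\label{sec-model}

\subsection{The $N$-server System}

Jobs arrive according to a Poisson process of rate $\la N$, and $E(s,t]$ is the number of arrivals in $(s,t]$. Job $j$ arrives at time $t_j>0$ and carries an independent copy $(\xi_j,S_j,P_j)$ of a triple $(\xi,S,P)$. The \emph{type} $\xi$ takes values in a Borel space and is observed on arrival. The \emph{size} $S>0$ and the \emph{patience} $P>0$ are not observed. The following is assumed throughout.

\begin{assumption}\label{ass-stand}
The variables $S$ and $P$ have finite means and are conditionally independent given $\xi$. The conditional law of $P$ has a hazard rate bounded by a constant $\theta<\infty$.
\end{assumption}

A policy assigns to each job present a service rate $u_j(t)\in[0,1]$, with $\sum_ju_j(t)\le N$. The rates are progressively measurable functionals of the observed history and of independent randomization. The \emph{age} $a_j(t)$ of a job is the integral of $u_j$, and its \emph{wait} is the integral of $1-u_j$. The job completes when its age reaches $S_j$, and reneges if its wait reaches $P_j$ first. Thus it reneges with intensity at most $\theta(1-u_j(t))$. If $S$ has conditional hazard rate $h(\xi,\cdot)$, it completes with intensity $u_j(t)h(\xi_j,a_j(t))$.

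At time $0$ there is a finite set of \emph{initial} jobs, independent of the later arrivals and otherwise arbitrary. All other jobs are called \emph{new}. Let $L_j$ be the remaining size plus the remaining patience of initial job $j$, and set
\[
n(t):=\#\{j:L_j>t\},\qquad \Lambda:=\EE\sum_j(1+L_j).
\]
We assume $\Lambda<\infty$. At time $t$ there are at most $n(t)$ initial jobs, and
\begin{equation}\label{n-int}
\EE\int_0^\infty n((t-1)^+)\,dt\le\Lambda.
\end{equation}
The number of new jobs present is at most
\[
M(t):=\#\{j\text{ new}:t_j\le t<t_j+S_j+P_j\}.
\]
This is a Poisson variable with mean at most $bN/2$, where
\[
b:=2\la(1+\EE[S+P]).
\]

A policy is \emph{regenerative} if it starts afresh whenever the system empties. Since $M$ is an $M/G/\infty$ queue, a regenerative policy has a unique steady state. Steady-state expectations, including those for a typical job, are then long-run averages for the system started empty.

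\subsection{Ranks and Priority Policies}

A \emph{rank function} is a map $R(\xi,a)\in[0,\infty)$ that is usc and piecewise monotone in the age $a$. A lower rank means a higher priority. For a \emph{level} $r\in[0,\infty]$, define
\[
O_r(\xi):=\{a\ge0:R(\xi,a)<r\},\qquad \sigma_r(\xi):=\inf\{a\ge0:R(\xi,a)\ge r\}.
\]
The set $O_r(\xi)$ is relatively open, has finitely many components in each bounded interval, and contains $[0,\sigma_r(\xi))$. The \emph{$r$-set} at time $t$ consists of the jobs present with $a_j(t)\in O_r(\xi_j)$. Let $X_r(t)$ be its cardinality, and let
\[
Q_r(t):=(X_r(t)-N)^+.
\]

\begin{definition}\label{def-pol}
A policy is a \emph{priority policy} for $R$ if the following hold for all $r$ and $t$.
\begin{enumerate}
\item[(P1)] The jobs in the $r$-set receive total service rate $X_r(t)\w N$.
\item[(P2)] If a job has age outside $O_r(\xi_j)$ at time $t$ and is in the $r$-set immediately after $t$, then $X_r(t+)\le N$.
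\end{enumerate}
\end{definition}

Condition (P2) says that a job cannot be served into the $r$-set while another member of that set is waiting. It implies that $Q_r$ increases only at arrivals. By (P1), $Q_r(t)$ is the sum of $1-u_j(t)$ over the $r$-set. Hence, for $s<t$,
\begin{equation}\label{reneg}
\EE\,\#\{\text{new jobs that renege from the $r$-set in }(s,t]\}\le\theta\,\EE\int_s^tQ_r(x)\,dx.
\end{equation}

\begin{remark}\label{rem-ex}
Suppose $R(\xi,\cdot)$ is a step function or is nonincreasing. Then serving the $N$ jobs of lowest rank, with ties in favor of jobs in service, defines a priority policy. Where the rank increases continuously, tied jobs share servers, as in \cite{SHS,SGH}. Our results hold for any implementation that satisfies (P1) and (P2); see also Remark \ref{rem-round}.

Preemptive static priority is $R(\xi,a)=k(\xi)$. Nonpreemptive static priority is $R(\xi,a)=k(\xi)1_{\{a=0\}}$ with $k>0$. Least attained service is $R(\xi,a)=a$. Jobs that pass through phases according to a Markov chain while in service are included by taking $\xi$ to be the whole trajectory of phases.
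\end{remark}

\subsection{The Invariant State}

Define
\[
S^r:=S\w\sigma_r(\xi),\qquad \rho(r):=\la\,\EE S^r.
\]
Then $\rho$ is nondecreasing, $\rho(0)=0$ and $\rho(\infty)=\la\EE S$. By upper semicontinuity, $\sigma_r$ and $\rho$ are left-continuous in $r$. A jump of $\rho$ means that ties at that level matter. Lemma \ref{lem-tie} shows that the jumps disappear when each job is given an independent uniform label, regarded as part of its type, and ties at those levels are broken by label. \emph{We assume from now on that $\rho$ is continuous.}

Let $r_*:=\infty$ if $\la\EE S<1$, and otherwise let $r_*:=\min\{r:\rho(r)=1\}$. Set $\tau_*:=\sigma_{r_*}(\xi)$. The scaled service measure and its invariant state are
\[
\nu^N_t(f):=\frac1N\sum_ju_j(t)f(\xi_j,a_j(t)),\qquad
\nu_*(f):=\la\,\EE\int_0^{S\w\tau_*}f(\xi,a)\,da.
\]
A \emph{test function} is a bounded $f$ that is Lipschitz in $a$, uniformly in $\xi$.

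\section{Assumptions and Main Results}\label{sec-main}

Call a policy \emph{event-driven} if all rates are $0$ or $1$ and, after time $0$, jobs are put into service only at arrivals and service completions, at most one at each such event. The policies of Remark \ref{rem-ex} with nonincreasing rank have this property. In particular, nonpreemptive priority policies have it.

\begin{assumption}\label{ass-haz}
One of the following holds.
\begin{enumerate}
\item The rank is nondecreasing in the age. The law of $S$ is arbitrary.
\item The rank is arbitrary, $S$ has a conditional hazard rate $h$, and almost surely $\inf_{0\le a<S}h(\xi,a)>0$.
\item The policy is event-driven, $S$ has a conditional hazard rate $h$, and almost surely $\inf_{\eta\le a<S}h(\xi,a)>0$ for every $\eta>0$.
\end{enumerate}
\end{assumption}

No uniformity in the type is required. Case (2) holds if the hazard rate of each type is decreasing, or bounded away from zero, or continuous and positive on $[0,\infty)$. Case (3) allows all phase-type, gamma, Weibull and lognormal distributions.

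\begin{theorem}\label{th-main}
Suppose Assumption \ref{ass-haz} holds and let $\rho_0<1$. There is a constant $K$, depending only on $\rho_0$, $\la$, $\theta$ and the law of $(\xi,S,P)$, such that for every priority policy, every level $r$ with $\rho(r)\le\rho_0$, and all $N\ge1$ and $T>0$,
\[
\EE\int_0^TQ_r(t)\,dt\le K(T+N+\Lambda).
\]
In particular, under a regenerative priority policy, $\EE Q_r\le K$ in steady state for all $N$.
\end{theorem}

\begin{theorem}\label{th-conv}
Consider a sequence of systems, indexed by $N$, under priority policies for the same rank function. Suppose Assumption \ref{ass-haz} holds and $\Lambda=O(N)$, and let $f$ be a test function.
\begin{enumerate}
\item As $N\w T\to\infty$,
\[
\frac1T\int_0^T\EE|\nu^N_t(f)-\nu_*(f)|\,dt\to0.
\]
\item Suppose that along a subsequence $\nu^N_t(f)$ converges in distribution to some $\nu_t(f)$ for every $t$. Then $\EE|\nu_t(f)-\nu_*(f)|\to0$ as $t\to\infty$.
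\item Suppose the policies are regenerative, and let $\hat a$ and $\hat w$ be the final age and the final wait of a typical job. Then, in steady state as $N\to\infty$,
\[
\EE|\nu^N(f)-\nu_*(f)|\to0,\qquad \EE|\hat a-S\w\tau_*|\to0.
\]
If also $\PP(S=\tau_*)=0$, then with probability tending to one the typical job reneges if and only if $S>\tau_*$, and $\EE|\hat w-P1_{\{S>\tau_*\}}|\to0$.
\end{enumerate}
\end{theorem}

In the last case, Little's law shows that the mean queue length divided by $N$ tends to $\la\EE[P;S>\tau_*]$. The limit depends on the rank function only through its running maximum in the age.

\begin{remark}\label{rem-det}
Assumption \ref{ass-haz} cannot be dropped. Take two classes with arrival rates $\la_1N$ and $2N$, where $\la_1<1$. Let $S\equiv1$, let patience be exponential with mean $1$, and give class 1 nonpreemptive priority. Start with $N$ jobs entering service.

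Fix an integer $T$. Since $2(1-e^{-1})>1$, with probability tending to one at least $N$ jobs are waiting at each of the times $1,\dots,T$. Servers are then released only at integer times. For a level $r$ between the two classes, $\rho(r)=\la_1<1$ and
\[
\liminf_{N\to\infty}\frac1N\,\EE\int_0^TQ_r\,dt\ge\la_1T\int_0^1(1-e^{-t})\,dt.
\]
For large $T$ this is incompatible with the bound in Theorem \ref{th-main}.
\end{remark}

\section{Proofs of Theorems \ref{th-main} and \ref{th-conv}}\label{sec-proofs}

\subsection{A Formal Calculation}

This subsection only motivates the proof. Measure all quantities in units of $N$.

If no job were delayed, the jobs whose rank has never reached $r$ would occupy $\rho(r)$ servers. A job that reneges leaves a gap in this stream, and a job coming from a lower priority may fill the gap. When gaps of total mass $\gamma$ reach the end of their nominal lifetime, the $r$-set can exceed capacity. The intruders complete at a positive rate, so the congestion lasts for a time of order $\gamma$. It causes waiting of order $\gamma^2$ and creates new gaps of mass of order $\theta\gamma^2$.

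If there is already no waiting below a level $r'<r$, then $\gamma\le\rho(r)-\rho(r')$. For a thin layer, the map from $\gamma$ to $\theta\gamma^2$ is therefore a contraction.

\subsection{Jobs with Small Hazard Rate}

Set $\delta:=(1-\rho_0)/4$. In cases (2) and (3) of Assumption \ref{ass-haz}, for $h_0>0$, let
\[
H(t):=\sum_{j\text{ new}}u_j(t)1_{\{h(\xi_j,a_j(t))<h_0\}}.
\]
In case (1), put $H:=0$ and $h_0:=1$.

\begin{lemma}\label{lem-H}
There is $h_0>0$, depending only on $\delta$, $\la$ and the law of $(\xi,S,P)$, such that
\[
\EE(H(t)-\delta N)^+\le4+\EE\,n((t-1)^+),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
In case (2), choose $h_0$ so that
\[
\la\EE\big[S+P;\ \inf_{a<S}h(\xi,a)<h_0\big]\le\delta/2.
\]
Then $H(t)$ is bounded by a Poisson variable with mean at most $\delta N/2$, and Lemma \ref{lem-poi}(1) applies.

In case (3), choose $h_1<\infty$, then $\eta\in(0,1)$, and then $h_0>0$, so that each of the numbers
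\[
\la\EE[S+P+1;\ h(\xi,S)>h_1],\quad \la\eta,\quad h_1\eta,\quad
\la\EE\big[S+P;\ \inf_{\eta\le a<S}h(\xi,a)<h_0\big]
\]
is at most $\delta/8$. The contribution to $H(t)$ of jobs of age at least $\eta$ is bounded by a Poisson variable with mean at most $\delta N/8$.

A new job in service with age below $\eta$ was put into service during the interval $((t-\eta)^+,t]$. The number of such jobs is thus at most the number of arrivals and completions in this interval. The arrivals are Poisson with mean at most $\delta N/8$. The completions are of three kinds.
\begin{itemize}
\item Those of initial jobs number at most $n((t-1)^+)$.
\item Those of new jobs with $h(\xi_j,S_j)>h_1$ are bounded by a Poisson variable with mean at most $\delta N/8$.
\item The others occur with intensity at most $h_1N$.
\end{itemize}
Apart from the initial jobs, there are four counts. Lemma \ref{lem-poi}(1) applies to each of them with $\mu=\delta N/8$, and the claim follows.
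\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

Set
\[
\alpha:=\frac{\delta h_0}{2},\qquad \beta:=\frac\delta4\w\frac\alpha{32},\qquad \varphi(\ell):=\ell\,(\ell\w1).
\]
Fix $N$ and $T$, and write $q_r:=\EE\int_0^TQ_r\,dt$, which is finite. Fix $r$ with $\rho:=\rho(r)\le\rho_0$. All constants below are uniform in $r$ and in the rank function. The processes that count jobs have finitely many jumps in bounded time, and we replace them by their right limits. This changes no time integral.

\medskip\noindent{\bf Step 1.} We first compare the system with an infinite-server queue.

Extend the marked Poisson process of arrivals to $(-\infty,0]$. The added points are \emph{fictitious} and never enter the system. A new or fictitious job is \emph{due} at time $t$ if $t_j\le t<t_j+S_j^r$. The number $A(t)=A_r(t)$ of due jobs is Poisson with mean $\rho N$. The times $t_j+S^r_j$ at which jobs cease to be due form a Poisson process of rate $\la N$.

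A due job is a \emph{ghost} if it is fictitious or has reneged. Let $W(t)\le A(t)$ be the number of due jobs that are not ghosts.

A new job in the $r$-set is \emph{fresh} if its age is less than $\sigma_r(\xi_j)$, and \emph{recycled} otherwise (the latter term is from \cite{SHS}). Let $C(t)$ be the number of recycled jobs. Let $B^f(t)$ and $B(t)$ be the total service rates of the fresh and the recycled jobs, respectively. Since $a_j(t)\le t-t_j$, every job counted in $W(t)$ is present and fresh.

Define the congestion set
\[
\mathcal C:=\{t\in[0,T):X_r(t)>N\}.
\]
We claim that
\begin{equation}\label{work}
\int_{\mathcal C}(N-W-B)\,dt\le\int_0^Tn\,dt.
\end{equation}

To see this, let $d_j$ be the reneging time of a new job $j$, with $d_j=\infty$ if it completes. Up to time $T$, the job is counted in $W$ for a time $S_j^r\w(d_j\w T-t_j)^+$. The service it receives while fresh is at most this amount. Therefore $\int_0^T(B^f-W)\,dt\le0$. Outside $\mathcal C$, every fresh job has rate $1$ by (P1), so $B^f\ge W$ there. On $\mathcal C$, (P1) gives $B^f\ge N-B-n$. These three facts prove \eqref{work}.

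\medskip\noindent{\bf Step 2.} We next collect the stochastic errors.

Let $D(s,t]$ be the number of completions of recycled jobs in $(s,t]$. Its intensity $\kappa$ satisfies
\begin{equation}\label{kappa}
\kappa(t)\ge h_0\,(B(t)-H(t)).
\end{equation}
In case (1) of Assumption \ref{ass-haz} there are no recycled jobs, and $\kappa=B=0$. Call $t$ a \emph{draining} time if $\kappa(t)\ge2\alpha N$. Let $m_s(t)$ be the Lebesgue measure of the set of draining times in $[s,t]$.

Let $\mathcal S$ consist of $0$ and the arrival times in $(0,T]$. For $s\in\mathcal S$ and $t\ge0$, define
\begin{align*}
\chi_s:={}&1+\sup_{t\ge s}\big[\alpha Nm_s(t)-D(s,t]\big]+\sup_{t\ge s}\big[E(s,t]-bN(t-s)\big]\\
&+\sup_{t\ge s}\big[A(t)-A(s)-\beta N(t-s)\big]+\big((\rho-\tfrac\beta2)N-A(s)\big)^+,\\
\zeta(t):={}&\big(A(t)-(\rho+\tfrac\beta2)N\big)^++(H(t)-\delta N)^++(M(t)-bN)^++n(t).
\end{align*}
Then
\begin{equation}\label{noise}
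\EE\sum_{s\in\mathcal S}\chi_s^2\le K(1+NT),\qquad \EE\int_0^T\zeta\,dt\le K(T+\Lambda).
\end{equation}

The second bound follows from Lemmas \ref{lem-H} and \ref{lem-poi} and from \eqref{n-int}. For the first, note that
\[
\exp\Big(-D(s,t]+(1-e^{-1})\int_s^t\kappa(x)\,dx\Big),\qquad t\ge s,
\]
is a nonnegative local martingale that dominates $\exp(\alpha Nm_s(t)-D(s,t])$. Given the history up to $s$, the first supremum in $\chi_s$ therefore exceeds $x$ with probability at most $e^{-x}$.

The other terms of $\chi_s$ are functionals of the marked Poisson process alone. By the Mecke formula, it suffices to bound their second moments at a fixed time $s$, with or without a point added at $s$. The added point can only decrease them. The bounds then follow from Lemma \ref{lem-poi}(2) and (3), because $A(t)-A(s)$ is a difference of increments of two Poisson processes of rate $\la N$. This proves \eqref{noise}.

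Treating the cases $t-s\le1$ and $t-s>1$ separately, we also obtain, for $t\ge s$,
\begin{equation}\label{AD}
1+A(t)-A(s)-D(s,t]\le\chi_s+\zeta(t)+\beta N((t-s)\w1)-\alpha Nm_s(t).
\end{equation}

\medskip\noindent{\bf Step 3.} We now estimate the waiting in one congestion interval.

Let $I=[s,s+\ell)$ be a component of $\mathcal C$. By (P2), no job becomes recycled during $I$, and jobs join the $r$-set during $I$ only by arrival. In particular, either $s=0$ and $W(s)=C(s)=0$, or $s$ is an arrival time and $X_r(s)=N+1$. In both cases $s\in\mathcal S$ and $W(s)+C(s)\le N+1$.

Let $\gamma_I$ be the number of ghosts at time $s$ that cease to be due in $(s,s+\ell)$. For $t\in I$, the number of ghosts is at least its value at $s$ minus $\gamma_I$. Thus
\[
W(t)\le W(s)+A(t)-A(s)+\gamma_I,\qquad B(t)\le C(t)\le C(s)-D(s,t].
\]
Together with \eqref{AD}, this gives, for almost every $t\in I$,
\begin{equation}\label{drain}
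N-W(t)-B(t)\ge\alpha Nm_s(t)-\chi_s-\gamma_I-\beta N((t-s)\w1)-\zeta(t).
\end{equation}

We use \eqref{drain} at draining times. At the other times, \eqref{kappa} gives $B(t)\le\delta N+H(t)$. Since $W\le A$ and $\rho\le1-4\delta$, at these times
\begin{equation}\label{slack}
N-W(t)-B(t)\ge(1-\rho-3\delta)N-\zeta(t)\ge\delta N-\zeta(t).
\end{equation}

Put $m:=m_s(s+\ell)$. The integral of $m_s(t)$ over the draining times in $I$ is $m^2/2$. Integrating \eqref{drain} and \eqref{slack}, we get
\[
\int_I(N-W-B)\,dt\ge\delta N(\ell-m)+\tfrac12\alpha Nm^2-(\chi_s+\gamma_I)m-\beta N\varphi(\ell)-\int_I\zeta\,dt.
\]
Now
\[
(\chi_s+\gamma_I)m\le\tfrac14\alpha Nm^2+\frac{2(\chi_s^2+\gamma_I^2)}{\alpha N}.
\]
Moreover, one of $\ell-m$ and $m$ is at least $\ell/2$, so
\[
\delta(\ell-m)+\tfrac14\alpha m^2\ge2\beta\varphi(\ell).
\]
It follows that
\begin{equation}\label{lower}
\int_I(N-W-B)\,dt\ge\beta N\varphi(\ell)-\frac{2(\chi_s^2+\gamma_I^2)}{\alpha N}-\int_I\zeta\,dt.
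\end{equation}

On the other hand, for $t\in I$ we have both $Q_r(t)\le1+E(s,t]+n(t)$ and $Q_r(t)\le M(t)+n(t)$. Use the first bound when $t-s\le1$ and the second otherwise. Since $(\ell\w1)^2\le\varphi(\ell)$, this yields
\begin{equation}\label{upper}
\begin{split}
\int_IQ_r\,dt&\le bN\varphi(\ell)+\chi_s(\ell\w1)+\int_I\zeta\,dt\\
&\le(b+1)N\varphi(\ell)+\frac{\chi_s^2}{N}+\int_I\zeta\,dt.
\end{split}
\end{equation}

Sum \eqref{lower} over the components of $\mathcal C$ and apply \eqref{work}. This bounds $N\sum_I\varphi(|I|)$. Substitute the result into the sum of \eqref{upper} and use \eqref{noise}. We obtain a constant $K_1$, independent of $r$, such that
\begin{equation}\label{quad}
q_r\le K_1\Big(1+T+\Lambda+\frac1N\,\EE\sum_I\gamma_I^2\Big).
\end{equation}

\medskip\noindent{\bf Step 4.} It remains to count the ghosts.

Let $\eps:=1/(16\theta K_1)$, and let $r'\le r$ satisfy $\rho(r)-\rho(r')\le\eps$. Write $\gamma_I=\gamma_I'+\gamma_I''$. Here $\gamma'_I$ counts the ghosts that are fictitious or reneged from the $r'$-set, and $\gamma''_I$ counts the others.

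Each ghost ceases to be due only once, and each non-fictitious ghost reneged from the $r$-set. Hence \eqref{reneg} gives
\begin{equation}\label{ghost}
\EE\sum_I\gamma_I'\le N+\theta q_{r'},\qquad \EE\sum_I\gamma''_I\le\theta q_r.
\end{equation}

A ghost counted in $\gamma''_I$ reneged, no later than $s$, at an age of at least $\sigma_{r'}(\xi_j)$. So $s-t_j\ge S_j^{r'}$, and at time $s$ this job is due for level $r$ but not for level $r'$. Therefore
\[
\gamma_I'\le A_r(s),\qquad \gamma''_I\le A_r(s)-A_{r'}(s).
\]
At a fixed time, the right-hand sides are Poisson with means at most $N$ and $\eps N$, respectively.

For $0\le x\le y$ and $a>0$ we have
\[
x^2\le2ax+4((y-a)^+)^2,
\]
as one sees by considering $x\le2a$ and $x>2a$. Apply this to $\gamma'_I$ with $a=2N$ and to $\gamma''_I$ with $a=2\eps N$. By the Mecke formula and Lemma \ref{lem-poi}(1), the remainder terms have total expectation at most $K(1+NT)$. With $\gamma_I^2\le2(\gamma_I')^2+2(\gamma_I'')^2$ and \eqref{ghost}, we obtain
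\[
\frac1N\,\EE\sum_I\gamma_I^2\le8(N+\theta q_{r'})+8\eps\theta q_r+K(1+T).
\]

Insert this into \eqref{quad}. Since $8\eps\theta K_1=1/2$ and $q_r<\infty$,
\begin{equation}\label{rec}
q_r\le16\theta K_1\,q_{r'}+K(T+N+\Lambda).
\end{equation}
By continuity of $\rho$, there are levels $0=r_0\le r_1\le\dots\le r_k=r$, with $k\le1+1/\eps$, whose consecutive loads differ by at most $\eps$. The $0$-set is empty, so $q_0=0$. Applying \eqref{rec} $k$ times proves the bound. The steady-state assertion follows on dividing by $T$ and letting $T\to\infty$. \qed

\subsection{Proof of Theorem \ref{th-conv}}

By linearity, we may assume that $0\le f\le1$ and that $f$ has Lipschitz constant at most $1$.

\begin{lemma}\label{lem-local}
For each $\eps>0$ there are a level $r$ with $\rho(r)<1$ and constants $L,K<\infty$ such that, for all $N$ and all $t\ge L$,
\[
\EE|\nu^N_t(f)-\nu_*(f)|\le8\eps+\frac K{\sqrt N}+\frac KN\,\EE\Big[n(t)+\int_{t-L}^tQ_r(x)\,dx\Big].
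\]
\end{lemma}

\begin{proof}
If $\la\EE S<1$, take $r=\infty$. Otherwise take $r<r_*$ with $\rho(r)>1-\eps$. Choose $L\ge1$ with $\la\EE(S+P-L)^+\le\eps$. Put $\eta:=1\w(\eps/\la)$ and $Y:=\int_{t-L}^tQ_r(x)\,dx$.

Let $\mathcal J$ be the set of jobs that arrive in $(t-L,t]$ and are due at time $t$. The Poisson functional
\[
F:=\frac1N\sum_{j\in\mathcal J}f(\xi_j,t-t_j)
\]
has mean $\la\EE\int_0^{S^r\w L}f(\xi,a)\,da\ge\nu_*(f)-2\eps$ and variance at most $1/N$.

Each job in $\mathcal J$ stays in the $r$-set until time $t$ or until it reneges. By \eqref{reneg}, the number $Z$ of these jobs that renege by time $t$ has mean at most $\theta\EE Y$. The age of each of the others is $t-t_j$ minus its wait, and these waits sum to at most $Y$. Hence
\[
N\nu^N_t(f)\ge NF-Z-Y-Q_r(t).
\]
Since $Q_r$ increases only at arrivals, $Q_r(t)\le Y/\eta+E(t-\eta,t]$. Therefore
\[
\EE(\nu_*(f)-\nu^N_t(f))^+\le3\eps+N^{-1/2}+K\,\EE Y/N.
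\]
The same bound holds with $1-f$ in place of $f$.

It remains to bound $\EE(\nu^N_t(1)-\nu_*(1))^+$. If $\la\EE S\ge1$, this is zero because $\nu_*(1)=1$. Otherwise $r=\infty$, and each job present at time $t$ belongs to one of four groups:
\begin{itemize}
\item the initial jobs, of which there are at most $n(t)$;
\item the new jobs that arrived by time $t-L$, whose mean number is at most $\eps N$;
\item the later jobs whose wait exceeds $\eta$, of which there are at most $Y/\eta$;
\item the new jobs with $t-t_j<S_j+\eta$, whose number is bounded by a Poisson variable with mean at most $N(\nu_*(1)+\eps)$.
\end{itemize}
So the expectation in question is at most $2\eps+KN^{-1/2}+K\EE[n(t)+Y]/N$. Adding the three bounds proves the lemma.
\end{proof}

Average the bound of Lemma \ref{lem-local} over $t\in[L,T]$. By Theorem \ref{th-main} and \eqref{n-int}, the left-hand side in part (1) is at most $8\eps+K(N^{-1/2}+T^{-1})$. This proves part (1).

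For part (2), pass to a further subsequence along which the measures $N^{-1}\EE Q_r(t)\,dt$ converge vaguely on $[0,\infty)$ to a measure $\pi$. By Theorem \ref{th-main}, $\pi$ is finite. Also $\EE n(t)\le\Lambda/t$. Since the variables $\nu^N_t(f)$ are bounded, Lemma \ref{lem-local} gives
\[
\EE|\nu_t(f)-\nu_*(f)|\le8\eps+K\pi[t-L,t]+K/t.
\]
Now let $t\to\infty$ and then $\eps\to0$.

The first limit in part (3) follows from part (1). For the others, take $r=\infty$ if $\la\EE S<1$, and any $r<r_*$ otherwise. By Theorem \ref{th-main}, Little's law and \eqref{reneg}, the mean wait of the typical job within the $r$-set is $O(1/N)$. So is the probability that it reneges from that set. Outside the latter event, $\hat a\ge S^r$. Since $S$ is integrable,
\[
\limsup_{N\to\infty}\EE(S\w\tau_*-\hat a)^+\le(\rho(r_*)-\rho(r))/\la,
\]
and the right-hand side can be made arbitrarily small. The capacity constraint and the bound $\hat a\le S$ give
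\[
\la\EE\hat a\le1\w\la\EE S=\la\EE[S\w\tau_*].
\]
Hence $\EE|\hat a-S\w\tau_*|\to0$.

A job with $S>\tau_*$ completes only if $\hat a=S$, so the probability of this event tends to zero. A job with $S\le\sigma_r(\xi)$ never leaves the $r$-set before it departs. Apart from an event of vanishing probability, it therefore completes, and its wait tends to zero. If $\PP(S=\tau_*)=0$, then $\PP(\sigma_r<S\le\tau_*)\to0$ as $r\uparrow r_*$. Finally $\hat w\le P$, with equality for a job that reneges. The last assertions follow. \qed

\section{Results Regarding Optimal Scheduling}\label{sec-opt}

\subsection{The Control Problem and the Index}

A completed job of type $\xi$ earns a reward $v(\xi)\in[0,\bar v]$. The system starts empty. Let $V_N^*$ be the supremum, over all policies, of the limit superior of the expected reward per unit time. Let $V_N^{\rm np}$ be the same supremum over \emph{nonpreemptive} policies, under which a started job is served at rate $1$ until it completes. For a given policy, $V_N$ denotes the limit inferior of the expected reward per unit time.

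This formulation includes the usual cost criterion. Suppose that patience is exponential with rate $\theta(\xi)$, that waiting costs $c(\xi)$ per unit time, and that reneging costs $p(\xi)$. Put $v=p+c/\theta$. The expected cost of a job equals the expectation of $v(\xi)$ on the event that it reneges. So the long-run average cost is $\la N\EE v$ minus the long-run average reward.

Let $G=G(\xi,\cdot)$ be the conditional distribution function of $S$, and let $\bar G=1-G$. The \emph{Gittins index} \cite{Git,AAR} is
\[
\Gamma(\xi,a):=v(\xi)\sup_{a<x\le\infty}\frac{G(x)-G(a)}{\int_a^x\bar G(z)\,dz},
\]
with $\Gamma:=0$ when $\bar G(a)=0$. For exponential service with rate $\mu$ and $p=0$, it equals $c\mu/\theta$. We consider three ranks,
\[
R^{\rm G}:=\frac1{1+\Gamma},\qquad
R^{\rm M}(\xi,a):=\sup_{x\le a}R^{\rm G}(\xi,x),\qquad
R^{\rm np}(\xi,a):=\frac{1_{\{a=0\}}}{1+v(\xi)/\EE[S\,|\,\xi]},
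\]
each with ties broken as in Lemma \ref{lem-tie}. The first two are usc by Step 1 of the proof below. The second is the monotone Gittins rank of \cite{SGH}. The third gives the nonpreemptive $c\mu/\theta$ rule.

\subsection{Asymptotic Optimality}

\begin{theorem}\label{th-opt}
The following hold for every $\la>0$.
\begin{enumerate}
\item If $R^{\rm G}$ is piecewise monotone and Assumption \ref{ass-haz} holds, then priority policies for $R^{\rm G}$ satisfy $V_N^*-V_N=o(N)$.
\item With no condition beyond Assumption \ref{ass-stand}, priority policies for $R^{\rm M}$ satisfy
\[
V_N^*-V_N\le4\la\bar v\sqrt{N\log N}+\bar v\theta(1+b),\qquad N\ge2.
\]
\item If the hazard rate condition in Assumption \ref{ass-haz}(3) holds, then the nonpreemptive priority policy for $R^{\rm np}$ satisfies $V^{\rm np}_N-V_N=o(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a price $y\ge0$ and $x\in[0,\infty]$, define
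\[
J_y(\xi,x):=\EE\big[v(\xi)1_{\{S\le x\}}-y\,(S\w x)\,\big|\,\xi\big]=v(\xi)G(x)-y\int_0^x\bar G(z)\,dz.
\]

\medskip\noindent{\bf Step 1.} We show that for each level $r$ of the tie-broken version of $R^{\rm G}$ or $R^{\rm M}$ with $\rho(r)>0$, there is $y\ge0$ such that $\sigma_r(\xi)$ maximizes $J_y(\xi,\cdot)$ almost surely. This is the classical optimal stopping property of the index, and we include the short argument.

The function $J_y$ is right-continuous and jumps only upward, so it is usc on $[0,\infty]$. It therefore has a smallest maximizer $x_y$. By definition, $\Gamma(\xi,a)>y$ if and only if $J_y(\xi,x)>J_y(\xi,a)$ for some $x>a$. This shows that the set $\{a:\Gamma>y\}$ is open, so that $R^{\rm G}$ and $R^{\rm M}$ are usc. It also shows that
\[
x_y=\inf\{a:\Gamma(\xi,a)\le y\}.
\]

Before tie-breaking, both ranks thus have $\sigma_r=x_y$ at the level $r=1/(1+y)$. For $y>0$, the right limit $\sigma_{r+}=\lim_{y'\uparrow y}x_{y'}$ also maximizes $J_y$, because $J_{y'}\to J_y$ uniformly and $J_y$ is usc. For $r\ge1$ we have $\sigma_{r+}=\infty$, which maximizes $J_0$. Finally $\sigma_{0+}=0$, since $y\int_0^{x_y}\bar G\le\bar v$.

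By Lemma \ref{lem-tie}, each level of the tie-broken rank stops every job at $\sigma_r$ or $\sigma_{r+}$, for a single $r$. The claim follows.

\medskip\noindent{\bf Step 2.} Put $\mathcal V(r):=\la\EE[v(\xi);S\le\sigma_r(\xi)]$. We show that
\begin{equation}\label{relax}
\rho(r)\,V_N^*\le N\,\mathcal V(r)\qquad\text{whenever }0<\rho(r)\le1.
\end{equation}

Fix any policy and a horizon $T$. Let $x_j$ be the service that job $j$ would receive by time $T$ if its size were infinite and all other data were unchanged. Given $\xi_j$, this quantity is independent of $S_j$. In the actual system, the job receives service $S_j\w x_j$ by time $T$, and has completed if and only if $S_j\le x_j$. Its expected reward minus $y$ times its expected service is therefore at most $\EE\max_xJ_y(\xi,x)$.

The total service given by time $T$ is at most $NT$. With $y$ from Step 1, it follows that
\[
V_N^*/N\le y+\la\EE\max_xJ_y(\xi,x)=\mathcal V(r)+y(1-\rho(r)).
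\]
Since $\max_xJ_y\ge J_y(\xi,0)=0$, we have $y\rho(r)\le\mathcal V(r)$. This gives \eqref{relax}.

\medskip\noindent{\bf Step 3.} We prove parts (1) and (2).

Under a priority policy, a job with $S\le\sigma_r(\xi)$ completes unless it reneges from the $r$-set. By \eqref{reneg},
\begin{equation}\label{ach}
V_N\ge N\mathcal V(r)-\bar v\theta\limsup_{T\to\infty}\frac1T\,\EE\int_0^TQ_r\,dt.
\end{equation}
Note also that $V_N^*\le N\mathcal V(\infty)\le\la\bar vN$. Part (1) now follows from \eqref{relax}, \eqref{ach} and Theorem \ref{th-main}. Take $r=\infty$ if $\la\EE S<1$, and otherwise let $\rho(r)\uparrow1$ after $N\to\infty$.

For part (2), put $\delta_N:=2\sqrt{(\log N)/N}$. We may assume that $2\delta_N<1$, as the bound is trivial otherwise. Take $r=\infty$ if $\la\EE S\le1-2\delta_N$, and otherwise choose $r$ with $\rho(r)=1-2\delta_N$.

There are no recycled or initial jobs, so \eqref{work} gives $\int_{\mathcal C}(N-A)\,dt\le0$. Thus
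\[
\delta_NN\,|\mathcal C|\le\int_0^T\big(A(t)-(1-\delta_N)N\big)^+dt.
\]
By Lemma \ref{lem-poi}(2), the integrand has mean at most $(2/\delta_N)e^{-N\delta_N^2/4}=2/(\delta_NN)$. Hence $\EE|\mathcal C|\le T/(2N\log N)$. Since $Q_r$ vanishes outside $\mathcal C$ and $Q_r\le bN+(M-bN)^+$, Lemma \ref{lem-poi}(1) gives
\[
\EE\int_0^TQ_r\,dt\le(1+b)T.
\]
So $V_N\ge(1-2\delta_N)V_N^*-\bar v\theta(1+b)$, which proves part (2).

\medskip\noindent{\bf Step 4.} We prove part (3).

The policy is event-driven, and $\sigma_r\in\{0,\infty\}$. Each level with positive load admits the jobs with $v/\EE[S|\xi]>y$ and rejects those with $v/\EE[S|\xi]<y$, for some $y\ge0$. So $\sigma_r$ maximizes $J_y$ over $\{0,\infty\}$.

Under any nonpreemptive policy, the event that job $j$ starts by time $T$ is independent of $S_j$ given $\xi_j$. The reward earned by time $T$ is at most the sum of $v(\xi_j)$ over the started jobs. The sum of their sizes is at most $NT$ plus the total size of the jobs present at time $T$. The latter has mean at most
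\[
\la N\,\EE[S\,((S+P)\w T)]=o(T).
\]
The argument of Step 2 now gives \eqref{relax} with $V_N^{\rm np}$ in place of $V_N^*$. The proof ends as for part (1).
\end{proof}

\begin{remark}
With finitely many classes and exponential patience, the unstarted jobs of one class are exchangeable. Serving them in order of arrival, rather than by label, does not change the law of the queue lengths or of the reward. Classes with equal index can be ordered arbitrarily in Step 4. So part (3) applies to the $c\mu/\theta$ rule as defined in \cite{AKS}. With $v\equiv1$, it also applies to nonpreemptive shortest-job-first based on continuously distributed size estimates, provided the conditional mean size increases with the estimate.
\end{remark}

\begin{remark}\label{rem-round}
Sharing of servers can be avoided altogether. Let $R$ be a rank produced by Lemma \ref{lem-tie}, so that $\rho$ is $1$-Lipschitz. The rounded rank $\lfloor NR\rfloor/N$ is a usc step function. Serving the $N$ jobs of lowest rounded rank satisfies (P1) and (P2) for $R$ at $r=\infty$ and at all levels in $N^{-1}\mathbb Z_+$.

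Our proofs use only finitely many levels, with constants that are uniform in those levels. For large $N$, the levels can be chosen on this grid. So for large $N$ the results hold for this policy as well, with Theorem \ref{th-main} at grid levels and an extra term $\la\bar v$ in Theorem \ref{th-opt}(2).
\end{remark}

\appendix

\section{Breaking Ties}

\begin{lemma}\label{lem-tie}
Let $R$ be a rank function whose load $\rho$ need not be continuous. Add to the type an independent label $U$, uniform on $(0,1)$. Put
\[
\psi(r,u):=r+\rho(r)+u\,(\rho(r+)-\rho(r)),
\]
and let $\tilde R$ be the usc envelope in $a$ of $\psi(R(\xi,a),U)$. Then $\tilde R$ is a rank function, and it is nondecreasing or nonincreasing in the age whenever $R$ is.

Every finite level can be written as $\tilde r=\psi(r,u)$ with $u\in[0,1]$, and then
\[
\tilde\sigma_{\tilde r}=\sigma_r1_{\{U\ge u\}}+\sigma_{r+}1_{\{U<u\}},\qquad \tilde\rho(\tilde r)=\tilde r-r,
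\]
where $u:=0$ if $\rho$ is continuous at $r$. In particular, $\tilde\rho$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
The map $\psi(\cdot,U)$ is strictly increasing, and taking the usc envelope preserves monotonicity and piecewise monotonicity. Since $\rho$ is left-continuous and $\rho(0)=0$, the intervals $[\psi(r,0),\psi(r,1)]$ partition $[0,\infty)$.

If $U\ge u$, then $\{a:\tilde R\ge\tilde r\}=\{a:R\ge r\}$, because $R$ is usc. If $U<u$, then $\psi(r,U)<\tilde r$, and $\{a:\tilde R\ge\tilde r\}$ is the closure of $\{a:R>r\}$, whose infimum is $\sigma_{r+}$. This gives the formula for $\tilde\sigma_{\tilde r}$. Taking expectations,
\[
\tilde\rho(\tilde r)=(1-u)\rho(r)+u\rho(r+)=\tilde r-r.
\]
Both $\tilde\rho$ and $r$ are nondecreasing in $\tilde r$, and their sum is $\tilde r$. So both are $1$-Lipschitz.
\end{proof}

\section{Elementary Poisson Estimates}

\begin{lemma}\label{lem-poi}
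Let $x\ge0$ and $0<\beta\le1$.
\begin{enumerate}
\item Let $\Pi$ be Poisson with mean at most $\mu$, or let it count the points of a process whose integrated intensity is at most $\mu$. Then $\PP(\Pi>2\mu+x)\le e^{-x}$. In particular, $(\Pi-2\mu)^+$ has mean at most $1$ and second moment at most $2$.
\item If $\Pi$ is Poisson with mean $\mu\le N$, then for either sign,
\[
\PP\big(\pm(\Pi-\mu)>\beta N+x\big)\le e^{-N\beta^2/4-\beta x/2}.
\]
\item If $\Pi$ is a Poisson process of rate $\la N$ and $\beta'>0$, then for either sign,
\[
\sup_{t\ge0}\big[\pm(\Pi(t)-\la Nt)-\beta'Nt\big]
\]
has an exponential tail, and its law does not depend on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\EE e^\Pi\le e^{(e-1)\mu}\le e^{2\mu}$. For $0\le z\le1$, a Poisson variable with mean $\mu$ satisfies $\EE e^{\pm z(\Pi-\mu)}\le e^{\mu z^2}$, and taking $z=\beta/2$ gives (2). For (3), rescale time to reduce to $N=1$. With $z=1\w(\beta'/\la)$, the process $\exp(z[\pm(\Pi(t)-\la t)-\beta't])$ is a supermartingale, and the maximal inequality applies.
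\end{proof}

\end{document}
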